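\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sphere}{{\mathcal{S}^2}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Curvature of random metrics via Gauss--Bonnet]{Curvature of random
metrics on the sphere: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Canzani, Jakobson and Wigman for the
probability that a random conformal perturbation of the round $2$-sphere is
positively curved, with its exponentially small remainder. The proof uses the
Gauss--Bonnet formula for a disc and one weighted chi-square variable. We then
give short proofs of their estimates on general surfaces.
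\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to derive by elementary means the sharpest result
of Canzani, Jakobson and Wigman \cite{CJW} on the curvature of {\em random
metrics} in a conformal class.

Let $g_0$ be the round metric on $\sphere$, and let $g_1=e^{af}g_0$, where $f$ is
an isotropic Gaussian field and $a>0$ is small.

\begin{question}\label{question}
How likely is it that $g_1$ has positive curvature at every point?
\end{question}

This amounts to finding the tail of the maximum of $h=\Delta_0f$. The answer,
\cite[Theorem 4.3]{CJW}, consists of two explicit terms and a remainder that is
exponentially smaller than both.

The proof in \cite{CJW} applies two general theorems from \cite{AT}. The first
computes the expected Euler characteristic of an excursion set, by Morse theory
and the Kac--Rice formula. The second, due to Taylor, Takemura and Adler
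\cite{TTA}, compares this expectation with the excursion probability. Cheng and
Xiao \cite{CX} follow the same route on spheres of all dimensions. The most
direct approach known to us is that of Aza\"{\i}s and Wschebor \cite{AW}, who
express the density of the maximum by a weighted Rice formula. All these
arguments count critical points, and require non-degeneracy hypotheses to be
checked. The error is then controlled through the supremum of an auxiliary field
that is singular on the diagonal. Earlier approaches are the double sum method
\cite{Pit} and the tube method \cite{Sun,TK}.

We study instead the {\em overshoot} $(\max h-u)_+$. Unless a certain
chi-square variable is large, the sets $\{h>t\}$ with $u<t<\max h$ are discs.
The Gauss--Bonnet formula then writes the overshoot as an integral over
$\sphere$ that is {\em linear} in the Hessian of $h$, and the mean of this
integral is a Gaussian computation at a single point. Monotonicity converts the
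mean overshoot into the tail probability. We use neither the Kac--Rice formula,
nor Morse theory, nor the Borell--TIS inequality, and we make no non-degeneracy
assumption on the Hessian.

Several ingredients have precedents. Bierm\'e and Desolneux \cite{BD} combine
the Gauss--Bonnet and coarea formulas to compute mean Euler characteristics of
planar excursion sets, integrated over the level; see also \cite{LR}. For fields
with a {\em finite} expansion, the tube method bounds the error by a chi-square
tail \cite{TK}. That bound has no meaning for an infinite expansion, as is
pointed out in \cite{TTA}; our remedy is the standard device of placing the
coefficients in a weighted Hilbert space. The convexity of high excursions is
also a known phenomenon; see Cheng, He and Shi \cite{CHS} and their references to
the work of Nosko. The differencing argument at the end of the proof is a
classical Tauberian one. Our contribution is to combine these ideas, by way of
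the overshoot, into a complete proof that keeps the exponentially small
remainder.

Section \ref{sec:setup} describes the model, and section \ref{sec:S2} answers
Question \ref{question}. Section \ref{sec:general} is a supplement on the
estimates of \cite{CJW} for arbitrary surfaces; the main proof does not use it.

\subsection{Conventions}

For a continuous function $g$ on a compact space we write $g^*=\max g$. We set
$$
\varphi(u)=\frac{1}{\sqrt{2\pi}}e^{-u^2/2},\qquad
\Psi(u)=\int_u^\infty\varphi(t)\,dt .
$$
Lengths, areas and derivatives on $\sphere$ are those of the unit sphere. We norm
$C^2(\sphere)$ by
$$
\|g\|_{C^2}=\sup\big\{|(g\circ\gamma)^{(i)}(0)|:\ i=0,1,2,\ \gamma
\text{ a unit speed geodesic}\big\}.
$$
Note that $(g\circ\gamma)''(0)=\nabla^2g(e,e)$, where $e=\gamma'(0)$.

%%%%%%%%

\section{Random conformal metrics on the sphere}\label{sec:setup}

For $m\ge1$ put $E_m=m(m+1)$ and $N_m=2m+1$. Let $Y_{m,k}$, $1\le k\le N_m$, be
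an orthogonal basis of the real spherical harmonics of degree $m$, with squared
$L^2$ norms $4\pi/N_m$. The addition theorem reads
\begin{equation}\label{eq:addition}
\sum_kY_{m,k}(x)Y_{m,k}(y)=P_m(x\cdot y).
\end{equation}
The Legendre polynomial $P_m$ satisfies $P_m(\pm1)=(\pm1)^m$, $P_m'(1)=E_m/2$,
and $|P_m|<1$ on $(-1,1)$.

As in \cite{CJW}, we take numbers $c_m\ge0$ such that
\begin{equation}\label{eq:hyp}
\sum_{m\ge1}c_m=1,\qquad c_m=O(m^{-s})\text{ with }s>7,\qquad
c_m\ne0\text{ for some odd }m.
\end{equation}
With independent standard Gaussians $\xi_{m,k}$, define
\begin{equation}\label{eq:fields}
f=-\sum_{m,k}\frac{\sqrt{c_m}}{E_m}\,\xi_{m,k}Y_{m,k},\qquad
h=\Delta_0f=\sum_{m,k}\sqrt{c_m}\,\xi_{m,k}Y_{m,k}.
\end{equation}

\subsection{Smoothness}

By \eqref{eq:addition} and Cauchy--Schwarz, $\sum_kb_kY_{m,k}$ is bounded by
$(\sum_kb_k^2)^{1/2}$. On a great circle it is a trigonometric polynomial of
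degree at most $m$. Bernstein's inequality $\|S'\|_\infty\le m\|S\|_\infty$ for
such polynomials $S$ gives
\begin{equation}\label{eq:bernstein}
\Big\|\sum_kb_kY_{m,k}\Big\|_{C^2}\le m^2\Big(\sum_kb_k^2\Big)^{1/2}.
\end{equation}
In particular $y\mapsto P_m(x\cdot y)$ has $C^2$ norm at most $m^2$.

Since $s>7$, we can fix $p$ with $2<p<s-5$. Then
$$
K:=\Big(\sum_mc_mm^4(1+m^p)\Big)^{1/2}
$$
is finite, and $K\ge1$. For $0<\eps\le1$ we put $\omega_m=(1+\eps m^p)^{-1}$.
We consider the Hilbert space of arrays $b=(b_{m,k})$ with the norm
$|b|_\eps^2=\sum_{m,k}\omega_mb_{m,k}^2$, and the map
$Tb=\sum_{m,k}\sqrt{c_m}\,b_{m,k}Y_{m,k}$. By \eqref{eq:bernstein} and
Cauchy--Schwarz,
\begin{equation}\label{eq:T}
\|Tb\|_{C^2}\le K|b|_\eps ,
\end{equation}
where $K$ does not depend on $\eps$.

The chi-square variable that governs the proof is
$$
X=|\xi|_\eps^2=\sum_{m,k}\omega_m\xi_{m,k}^2 .
$$
Its mean $\sum_mN_m\omega_m$ is finite because $p>2$. Thus $h=T\xi$ satisfies
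$\|h\|_{C^2}\le K\sqrt X$. Applying \eqref{eq:T} to tails, we see that both
series in \eqref{eq:fields} converge in $C^2$, a.s.\ and in mean square. Hence
$h$ and its first two derivatives are jointly Gaussian, and their covariances
are found by differentiating the covariance of $h$.

\begin{lemma}\label{lem:chi}
Let $\xi_j$ be independent standard Gaussians, and let $\omega_j\in[0,1]$ have
finite sum $D$. Then for $0<\theta<1$,
$$
\E\exp\Big(\frac\theta2\sum_j\omega_j\xi_j^2\Big)\le(1-\theta)^{-D/2}.
$$
\end{lemma}

\begin{proof}
The left side equals $\prod_j(1-\theta\omega_j)^{-1/2}$. By convexity,
$(1-\theta)^{\omega}\le1-\theta\omega$ for $\omega\in[0,1]$.
\end{proof}

\subsection{Covariance and curvature}

By \eqref{eq:addition}, the covariance of $h$ is
$$
r_x(y):=\E[h(x)h(y)]=\sum_mc_mP_m(x\cdot y).
$$
So $h$ has unit variance, and its law is invariant under rotations. Put
$\mu=\frac12\sum_mc_mE_m>0$. For every unit tangent vector $e$ at $x$,
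\begin{equation}\label{eq:r}
\nabla^2r_x(e,e)=-\mu,\qquad\text{and}\qquad r_x(y)<1\quad\text{for }y\ne x.
\end{equation}
The last hypothesis in \eqref{eq:hyp} is what gives $r_x(-x)<1$.

The scalar curvatures of $g_0$ and $g_1=e^{af}g_0$ are related by
\begin{equation}\label{eq:curv}
R_1e^{af}=R_0-ah .
\end{equation}
Therefore $R_1>0$ everywhere exactly when $h^*<R_0/a$. We follow \cite{CJW} in
taking $R_0\equiv1$ in \eqref{eq:curv}. For the usual value $R_0\equiv2$ on the
unit sphere, replace $a$ by $a/2$ on the right side of \eqref{eq:main2} below.

%%%%%%%%

\section{Using the Gauss--Bonnet formula on the $2$-sphere}\label{sec:S2}

\subsection{Statement of the main result}

\begin{theorem}[{\cite[Theorem 4.3]{CJW}}]\label{thm:main}
Assume \eqref{eq:hyp}. There exists $\alpha>1$ such that, as $u\to\infty$,
\begin{equation}\label{eq:main}
\Prob\{h^*\ge u\}=2\Psi(u)+2\mu u\varphi(u)+o\big(e^{-\alpha u^2/2}\big).
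\end{equation}
Equivalently, with $C_2=\frac1{\sqrt{2\pi}}\sum_mc_mE_m$, as $a\to0$,
\begin{equation}\label{eq:main2}
\Prob\{R_1>0\text{ on }\sphere\}=1-2\Psi\Big(\frac1a\Big)
-\frac{C_2}{a}e^{-1/(2a^2)}+o\big(e^{-\alpha/(2a^2)}\big).
\end{equation}
\end{theorem}

We write $q(u)=2\Psi(u)+2\mu u\varphi(u)$ for the main term in \eqref{eq:main}.

\subsection{The shape of a high excursion}

If $h$ reaches the level $u$ while $X$ is not much larger than $u^2$, then
Cauchy--Schwarz is almost an equality. This determines the shape of $h$.

\begin{lemma}\label{lem:shape}
If $u>0$, $X\le(1+\eps)u^2$ and $h(x)\ge u$, then
$\|h/u-r_x\|_{C^2}\le3K^2\sqrt\eps$.
\end{lemma}

\begin{proof}
Let $b_{m,k}=\sqrt{c_m}\,Y_{m,k}(x)/\omega_m$. Then
$\langle\xi,b\rangle_\eps=h(x)\ge u$ and
$|b|_\eps^2=\sum_mc_m(1+\eps m^p)\le1+\eps K^2$. Hence
$$
|\xi/u-b|_\eps^2\le(1+\eps)-2+(1+\eps K^2)\le2K^2\eps ,
$$
and \eqref{eq:T} gives $\|h/u-Tb\|_{C^2}\le K^2\sqrt{2\eps}$. Finally,
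$(Tb-r_x)(y)=\eps\sum_mc_mm^pP_m(x\cdot y)$ has $C^2$ norm at most $\eps K^2$.
\end{proof}

\subsection{An integral formula for the overshoot}

For $g\in C^2(\sphere)$ put $g_{\tau\tau}=\nabla^2g(\tau,\tau)$, where $\tau$ is
either unit vector orthogonal to $\nabla g$. At critical points put
$g_{\tau\tau}=0$. For $u>0$ define
$$
I_u(g)=\frac1{2\pi}\int_{\{g>u\}}(g-u-g_{\tau\tau})\,dx .
$$
Clearly $I_u(g)=uI_1(g/u)$ and $|I_u(g)|\le4\|g\|_{C^2}$.

\begin{lemma}\label{lem:GB}
There is $\delta>0$, depending only on the $c_m$, such that if
$\|g-r_x\|_{C^2}<\delta$ for some $x$, then $I_1(g)=(g^*-1)_+$.
\end{lemma}

\begin{proof}
By \eqref{eq:r}, there is a closed cap $B$ centered at $x$, of radius less than
$\pi/2$, on which $\nabla^2r_x(e,e)\le-\mu/2$ for all unit vectors $e$. By
\eqref{eq:r} and compactness, there is $0<\delta<\mu/2$ such that
$r_x\le1-\delta$ off the interior of $B$. By symmetry, $\delta$ can be taken
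independent of $x$. If $\|g-r_x\|_{C^2}<\delta$, then $\nabla^2g$ is negative
definite on $B$, and $g<1$ off the interior of $B$.

If $g^*\le1$ there is nothing to prove. Otherwise $g$ attains its maximum at an
interior point $x_0$ of $B$. The cap is convex, so it is swept out by the
geodesic segments from $x_0$ to $\partial B$. Along each segment the derivative
of $g$ starts at zero and strictly decreases, and $g$ falls from $g^*$ to a value
below $1$. Hence $x_0$ is the only critical point in $B$, and for $1<t<g^*$ the
set $\{g=t\}$ meets each segment once, transversally. By the implicit function
theorem, it is a simple closed $C^2$ curve bounding the disc $\{g>t\}$.

Differentiating $g=t$ twice along this curve shows that its geodesic curvature,
with respect to the inner normal $\nabla g/|\nabla g|$, is
$-g_{\tau\tau}/|\nabla g|$. The Gauss--Bonnet formula for the disc is thus
$$
2\pi={\rm Area}\{g>t\}-\int_{\{g=t\}}\frac{g_{\tau\tau}}{|\nabla g|}\,d\ell .
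$$
We integrate over $1<t<g^*$, using Fubini's theorem for the first term and the
coarea formula for the second. The result is $2\pi(g^*-1)=2\pi I_1(g)$.
\end{proof}

\begin{lemma}\label{lem:mean}
For every $u>0$ we have $\E[I_u(h)]=\int_u^\infty q(t)\,dt$.
\end{lemma}

\begin{proof}
Fix $x$; all fields below are evaluated at $x$. The half-turn about the axis
through $x$ preserves the law of the field. It reverses $\nabla h$ and leaves
$(h,\nabla^2h)$ unchanged. So these two Gaussian vectors are uncorrelated, and
hence independent.

Along a great circle the field is stationary. By \eqref{eq:r}, for a fixed unit
vector $e$ at $x$,
$$
\E[(\partial_eh)^2]=\mu,\qquad\E[h\,\nabla^2h(e,e)]=-\mu .
$$
The first identity shows that $\nabla h\ne0$ a.s. The second shows that the
centered Gaussian $\nabla^2h(e,e)+\mu h$ is independent of $h$, so that
$$
\E\big[\one_{\{h>u\}}\nabla^2h(e,e)\big]=-\mu\,\E\big[h\one_{\{h>u\}}\big]
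=-\mu\varphi(u).
$$
Since $\tau$ is a function of $\nabla h$, conditioning on $\nabla h$ gives the
same value with $\tau$ in place of $e$. Consequently
$$
\E\big[\one_{\{h>u\}}(h-u-h_{\tau\tau})\big]
=\int_u^\infty\Psi(t)\,dt+\mu\varphi(u)=\frac12\int_u^\infty q(t)\,dt .
$$
Now integrate over $x$ and divide by $2\pi$. Fubini's theorem applies because the
integrand is bounded by $2K\sqrt X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Fix $\eps\in(0,1]$ with $3K^2\sqrt\eps<\delta$. Put $\beta=\eps/4$ and
$F(t)=\Prob\{h^*\ge t\}$.

\noindent{\bf Step 1.}
Let $u>0$. On the event $\{X\le(1+\eps)u^2\}$ we have $I_u(h)=(h^*-u)_+$.
Indeed, both sides vanish if $h^*\le u$; otherwise Lemma \ref{lem:shape} allows
us to apply Lemma \ref{lem:GB} to $g=h/u$. Off this event, the two sides differ
by at most $5\|h\|_{C^2}\le5K\sqrt X$. With $\theta=(1+2\beta)/(1+\eps)<1$, it
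follows that
$$
\big|(h^*-u)_+-I_u(h)\big|\le5K\sqrt X\,\one_{\{X>(1+\eps)u^2\}}
\le5K\sqrt X\,e^{\theta X/2}\,e^{-(1+2\beta)u^2/2}.
$$
The variable $\sqrt Xe^{\theta X/2}$ is integrable, by Lemma \ref{lem:chi} with a
slightly larger $\theta$. Taking expectations and using Lemma \ref{lem:mean}, we
obtain
\begin{equation}\label{eq:integrated}
\int_u^\infty\big(F(t)-q(t)\big)\,dt=O\big(e^{-(1+2\beta)u^2/2}\big).
\end{equation}

\noindent{\bf Step 2.}
Let $u$ be large and $d=e^{-\beta u^2/2}$. Since $F$ is non-increasing,
$$
\frac1d\int_u^{u+d}F(t)\,dt\le F(u)\le\frac1d\int_{u-d}^uF(t)\,dt .
$$
As $ud\to0$, we have $t^2=u^2+o(1)$ and $q'(t)=O(u^2e^{-u^2/2})$ for
$|t-u|\le d$. By \eqref{eq:integrated} at $u$ and at $u\pm d$, each of the two
averages equals
$$
q(u)+O\big(d\,u^2e^{-u^2/2}\big)+O\big(d^{-1}e^{-(1+2\beta)u^2/2}\big)
=q(u)+O\big(u^2e^{-(1+\beta)u^2/2}\big).
$$
This proves \eqref{eq:main} for every $1<\alpha<1+\beta$. Setting $u=1/a$ gives
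\eqref{eq:main2}.
\end{proof}

\begin{remark}
The proof includes the case $c_1=1$, in which the Hessian of $h$ has a degenerate
law. There $\mu=1$ and $h^*$ is the length of a standard Gaussian vector in
three dimensions. Its tail is exactly $2\Psi(u)+2u\varphi(u)$, which checks the
constants in \eqref{eq:main}.
\end{remark}

%%%%%%%%

\section{Curvature bounds on general surfaces}\label{sec:general}

Let $(M,g_0)$ be a closed connected surface. Let $0<\lambda_1\le\lambda_2\le\dots$
be the nonzero eigenvalues of $-\Delta_0$, with orthonormal eigenfunctions
$\phi_j$. In this section the $c_j$ are positive, and
$$
f=-\sum_jc_j\xi_j\phi_j,\qquad h=\Delta_0f=\sum_jc_j\lambda_j\xi_j\phi_j .
$$
Formula \eqref{eq:curv} remains valid, with $R_0$ now a continuous function. For
a centered field $G$ we write $\sigma_G^2=\sup_x\E[G(x)^2]$.

\subsection{The probability of a change of sign}

Suppose that $R_0$ has no zeros, and put $v=h/R_0$. The probability that $R_1$
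fails to have the sign of $R_0$ somewhere is $P(a)=\Prob\{v^*\ge1/a\}$. Here
Lemma \ref{lem:chi} replaces the Borell--TIS inequality used in \cite{CJW}.

\begin{theorem}[{\cite[Theorem 3.3]{CJW}}]\label{thm:sign}
If $c_j=O(\lambda_j^{-s})$ with $s>2$, then there are $c,C>0$ such that, for
small $a$,
$$
c\,a\,e^{-1/(2a^2\sigma_v^2)}\le P(a)\le e^{C/a-1/(2a^2\sigma_v^2)}.
$$
\end{theorem}

\begin{proof}
We use the standard local Weyl bound $\sum_{\lambda_j\le L}\phi_j(x)^2=O(L)$,
uniform in $x$; integrating it gives $j=O(\lambda_j)$. Write $v=\sum_j\xi_jv_j$
with $v_j=c_j\lambda_j\phi_j/R_0$, and fix $1<p<2s-3$. Since $p+2-2s<-1$,
summation over dyadic ranges of $\lambda_j$ shows that $\sum_j\lambda_j^pv_j^2$
converges uniformly. Let $A$ be its maximum.

Let $u=1/a\ge2$, $\omega_j=(1+\lambda_j^p/u)^{-1}$ and
$X=\sum_j\omega_j\xi_j^2$. Then $D=\sum_j\omega_j=O(u^{1/p})$. By
Cauchy--Schwarz, the series for $v$ a.s.\ converges uniformly, and
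$v^2\le(\sigma_v^2+A/u)X$ on $M$. Markov's inequality and Lemma \ref{lem:chi}
with $\theta=1-1/u$ give
$$
P(a)\le u^{D/2}\exp\Big(-\frac{(1-1/u)u^2}{2(\sigma_v^2+A/u)}\Big)
\le\exp\Big(Cu-\frac{u^2}{2\sigma_v^2}\Big),
$$
because $u^{1/p}\log u=O(u)$. For the lower bound, as in \cite{CJW}, we evaluate
$v$ at a point of maximal variance to get $P(a)\ge\Psi(u/\sigma_v)$.
\end{proof}

\subsection{Uniform bounds for the curvature}

Now $R_0$ may vanish, and no rate of decay of the $c_j$ is assumed. In this
generality we quote a classical theorem \cite{LS,MS}: if $G$ is a centered,
a.s.\ continuous Gaussian field on $M$ with $\sigma_G>0$, then
\begin{equation}\label{eq:LS}
\log\Prob\{\|G\|_\infty>t\}\sim-\frac{t^2}{2\sigma_G^2},\qquad t\to\infty .
\end{equation}
The argument below is the truncation of \cite{CJW}, shortened so that it needs no
bound on $h$ and no distinction between surfaces.

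\begin{theorem}[{\cite[Theorem 5.2]{CJW}}]\label{thm:sup}
Suppose that $f$ and $h$ are a.s.\ continuous, and let $w=h+R_0f$, with
$\sigma_w>0$. If $u\to0$ and $u/a\to\infty$, then
$$
\log\Prob\{\|R_1-R_0\|_\infty>u\}\sim-\frac{u^2}{2a^2\sigma_w^2}.
$$
\end{theorem}

\begin{proof}
By \eqref{eq:curv}, $e^{af}(R_1-R_0)=-aw-R_0(e^{af}-1-af)$. Off the event
$B=\{a\|f\|_\infty>u^{2/3}\}$ we therefore have, with non-random constants,
$$
\|R_1-R_0\|_\infty=\big(1+O(u^{2/3})\big)\,a\|w\|_\infty+O(u^{4/3}).
$$
So, up to an error of at most $\Prob(B)$, the probability in question lies
between two numbers of the form $\Prob\{\|w\|_\infty>(1+o(1))u/a\}$. By
\eqref{eq:LS}, both have logarithm $\sim-u^2/(2a^2\sigma_w^2)$. Also by
\eqref{eq:LS}, $\log\Prob(B)\sim-u^{4/3}/(2a^2\sigma_f^2)$. Since
$u^{4/3}/u^2\to\infty$, the error is negligible.
\end{proof}

%%%%%%%%

\section{Conclusion}

The two terms in Theorem \ref{thm:main} are the two terms of the Gauss--Bonnet
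formula. The area of the excursion set contributes $2\Psi(u)$, and the geodesic
curvature of its boundary contributes $2\mu u\varphi(u)$. The hypothesis $s>7$ is
used only to choose weights for which $X$ is finite and controls $\|h\|_{C^2}$.

\subsection{Further questions}

Theorem \ref{thm:main} asserts only that some $\alpha>1$ exists. The general
theory of \cite{TTA} gives more, namely an exponent expressed through a critical
variance, on manifolds of any dimension. It would be interesting to know whether
that exponent can also be reached through the overshoot.

\begin{thebibliography}{CJW}

\bibitem[AT]{AT} R. Adler and J. Taylor, {\em Random fields and geometry},
Springer, 2007.

\bibitem[AW]{AW} J.-M. Aza\"{\i}s and M. Wschebor, {\em A general expression for
the distribution of the maximum of a Gaussian field and the approximation of the
tail}, Stochastic Process. Appl. 118 (2008), 1190--1218.

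\bibitem[BD]{BD} H. Bierm\'e and A. Desolneux, {\em Mean geometry for 2D random
fields: level perimeter and level total curvature integrals}, Ann. Appl. Probab.
30 (2020), 561--607.

\bibitem[CJW]{CJW} Y. Canzani, D. Jakobson and I. Wigman, {\em Scalar curvature
and $Q$-curvature of random metrics}, arXiv:1002.0030. Theorem numbers refer to
the version of February 2010.

\bibitem[CHS]{CHS} D. Cheng, Z. He and H. Shi, {\em Distributions for the extent
and mass of high excursion clusters of smooth Gaussian random fields},
arXiv:2612.00704.

\bibitem[CX]{CX} D. Cheng and Y. Xiao, {\em Excursion probability of Gaussian
random fields on sphere}, Bernoulli 22 (2016), 1113--1130.

\bibitem[LR]{LR} R. Lachi\`eze-Rey, {\em Two-dimensional Kac--Rice formula.
Application to shot noise processes excursions}, arXiv:1607.05467.

\bibitem[LS]{LS} H. Landau and L. Shepp, {\em On the supremum of a Gaussian
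process}, Sankhy\=a Ser. A 32 (1970), 369--378.

\bibitem[MS]{MS} M. Marcus and L. Shepp, {\em Sample behavior of Gaussian
processes}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. II (1972),
423--441.

\bibitem[Pit]{Pit} V. Piterbarg, {\em Asymptotic methods in the theory of
Gaussian processes and fields}, Amer. Math. Soc., 1996.

\bibitem[Sun]{Sun} J. Sun, {\em Tail probabilities of the maxima of Gaussian
random fields}, Ann. Probab. 21 (1993), 34--71.

\bibitem[TK]{TK} A. Takemura and S. Kuriki, {\em On the equivalence of the tube
and Euler characteristic methods for the distribution of the maximum of Gaussian
fields over piecewise smooth domains}, Ann. Appl. Probab. 12 (2002), 768--796.

\bibitem[TTA]{TTA} J. Taylor, A. Takemura and R. Adler, {\em Validity of the
expected Euler characteristic heuristic}, Ann. Probab. 33 (2005), 1362--1396.

\end{thebibliography}

\end{document}
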